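\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern,microtype}
\usepackage{enumitem,booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the $2-\sqrt2$ Barrier\\ for Consistent Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In consistent submodular maximization, elements arrive one at a time, and an algorithm must hold a valuable set of at most $k$ of them while changing it little at each step. Fu, Zhang, and Tao proved that the best limiting ratio with polynomially many value queries and constant recourse is
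\[
\beta=2-\sqrt2 .
\]
We give a short, elementary proof of both directions of their theorem. The algorithm runs greedy for $L\approx\sqrt2\,k$ steps and keeps the $j$th element with probability $1-j/(k+L)$. Its analysis is a telescoping sum, with no linear program. The hard instance is one integer-valued formula whose submodularity is read off from two marginals, with no smoothing or derivative estimates. The proof also gives a better exponent: ratio $\beta+\zeta$ needs $e^{\Omega(\zeta k)}$ queries or $\Omega(\zeta k)$ changes, where the original argument gives $e^{\Omega(\zeta^2k)}$ queries.
\end{abstract}

\section{Introduction}

Why should stability cost an efficient algorithm exactly the difference between $1-1/e$ and $2-\sqrt2$? The question arises in \emph{consistent submodular maximization} \cite{DFL24,DFL25}. The elements of a finite set $V$ arrive in sequence, and subsets are valued by a normalized monotone submodular function $f$. Write $X_t$ for the first $t$ arrivals. At time $t$, the algorithm may query $f$ on any subset of $X_t$ and must output $S_t\subseteq X_t$ with $|S_t|\le k$. Its output is compared with
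\[
\OPT_k(X_t)=\max\{f(O):O\subseteq X_t,\ |O|\le k\},
\]
and its \emph{recourse} is $|S_t\triangle S_{t-1}|$, where $S_0=\varnothing$.

For constant recourse, D\"utting et al.\ \cite{DFL25} showed that the best ratio with unlimited queries is $2/3$, and they reached $0.51$ in polynomial time. Fu, Zhang, and Tao \cite{FZT26} then located the threshold for polynomially many queries at $2-\sqrt2$. Their algorithm solves a linear program over $\Theta(k^2)$ sampling rules and is analyzed through the dual. Their hard instance comes from two continuous profiles, which are smoothly extended, regularized, flattened, and corrected, with first and second derivatives estimated throughout. We show that these steps can be dropped.

\subsection{Our Results}

We prove the main theorem of \cite{FZT26} at full strength. Table~\ref{tab:compare} compares the two proofs.

\begin{theorem}[Sharp query--recourse threshold, {\cite[Theorem~1.1]{FZT26}}]\label{thm:main}
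Put $\beta=2-\sqrt2$.

\smallskip
\noindent\textup{\textbf{(i) Algorithmic guarantee.}} Let $0<\eps<\beta$. Some randomized algorithm, using $O(|X_t|k)$ value queries and polynomially many arithmetic operations per arrival, has recourse $O(\eps^{-2})$ on every outcome and satisfies
\[
\E f(S_t)\ge(\beta-\eps)\OPT_k(X_t)\qquad\text{for all }t.
\]

\noindent\textup{\textbf{(ii) Matching lower bound.}} Let $\zeta>0$. There are $c_\zeta,d_\zeta>0$ with the following property for all large $k$. Suppose that a randomized algorithm, on all instances with at most $d_\zeta k$ elements and on all outcomes, makes at most $e^{c_\zeta k}$ queries before the last arrival $t$ and has recourse at most $c_\zeta k$ at that arrival. Then one such instance, chosen independently of the algorithm's coins, has
\[
\E f(S_t)<(\beta+\zeta)\OPT_k(X_t).
\]
No limit is placed on queries or computation once the last element has arrived.
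\end{theorem}

For $\zeta\le1$ we obtain $c_\zeta=\zeta/4$ and $d_\zeta=360/\zeta$. The only result used without proof is the classical guarantee for greedy, and only when $k=O(\eps^{-2})$. We do not treat the separate theorems of \cite{FZT26} on coverage and curvature.

\begin{table}[t]
\centering
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & Fu, Zhang, and Tao \cite{FZT26} & This paper\\
\midrule
Sampling rule & Linear program over anchored samplers & Fixed probabilities $1-j/(k+L)$\\
Its analysis & Duality, concave majorant, differential inequality & Telescoping sum\\
Hard function & Exponential tail, regularizer, clipped tangent, correction term & Formula \eqref{eq:hard}\\
Submodularity & Gradient and Hessian estimates, then discretization & Two explicit marginals\\
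Hiding & Concentration in a balanced band & Union bound on small queries\\
\midrule
Constant $c_\zeta$ & $\Theta(\zeta^2)$ & $\zeta/4$\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}

\noindent\textbf{Relation to prior work on consistency.}
We keep the outline of \cite{FZT26}. Its reduction to a static problem by checkpoints, and its use of one critical last arrival, both come from \cite{DFL25}. Lemma~\ref{lem:checkpoint} is that reduction with a single random shift and the lazy deletions of \cite[Lemma~A.1]{FZT26}. Randomly placed checkpoints also appear in \cite{Agg26b}. Later work on foresight \cite{BDF26,Agg26a} and on non-monotone objectives \cite{Agg26b} quotes or applies Theorem~\ref{thm:main}. We know of no proof other than the original one.

\smallskip
\noindent\textbf{Greedy chains and sampling.}
Mirrokni and Zadimoghaddam \cite{MZ15} obtained $2-\sqrt2$ for randomized composable coresets by running greedy past $k$ steps. Inequality \eqref{eq:greedy} is the greedy bound of \cite{NWF78}, in the form used in \cite{FZT26}. A continuous version of the weights in \eqref{eq:sum} occurs in \cite[Lemma~6.3]{FZT26}, where it is applied to a Poisson extension. That gives a second route to $\beta$, but it needs an approximately stationary point and more queries than Theorem~\ref{thm:main} allows. Our observation is that the weights can be placed directly on the greedy chain. We round by Madow's systematic sampling \cite{Mad49} and use the standard lower bound by the Lov\'asz extension \cite{Lov83}.

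\smallskip
\noindent\textbf{Streaming and oracle lower bounds.}
The polynomial in our hard function is the initial segment of the streaming construction of Huang, Kakimura, Mauras, and Yoshida \cite[Definition~2.3]{HKMY22}, from which \cite{FZT26} also starts. Making a planted set invisible both to large queries and to queries that barely meet it goes back to Nemhauser and Wolsey \cite{NW78}. The comparison with a reference run is standard \cite{Von13,FZT26}. What we add is the way the polynomial is extended and the planted set is disguised, in \eqref{eq:counts} and \eqref{eq:hard}.

\paragraph{Organization.}
Section~\ref{sec:prelim} reduces the online problem to a static one, and Section~\ref{sec:ideas} describes the two ideas. Sections~\ref{sec:upper} and~\ref{sec:lower} prove parts (i) and (ii). Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

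\subsection{Model and Robust Cores}

Write $u_+=\max\{u,0\}$ and $f(e\mid S)=f(S\cup\{e\})-f(S)$. The function $f$ is normalized, monotone, and submodular if $f(\varnothing)=0$ and $f(e\mid S)\ge f(e\mid T)\ge0$ for all $S\subseteq T\subseteq V$ and $e\in V$. The function and the arrival order are fixed before the algorithm tosses any coins. As in \cite{FZT26}, an algorithm must finish each step almost surely on every instance, and it may query sets larger than $k$.

On a nonempty set $X$, \emph{greedy} starts from $G_0=\varnothing$ and puts $G_j=G_{j-1}\cup\{g_j\}$, where $g_j$ maximizes $f(G_{j-1}\cup\{e\})$ over $e\in X$. We allow repeated elements, so $G_j$ is defined for every $j$. Each step takes $|X|$ queries, and $f(G_k)\ge(1-1/e)\OPT_k(X)$ \cite{NWF78}.

The following variant of addition robustness \cite[Definition~3.1]{DFL25} reserves room for later arrivals but keeps the full capacity $k$ in the benchmark.

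\begin{definition}[Robust core]
Let $s\ge0$ be an integer. An \emph{$\alpha$-robust core with slack $s$} is a randomized procedure that, given a nonempty $X\subseteq V$, queries only subsets of $X$ and returns $K\subseteq X$ such that $|K|\le k-s$ always, and
\begin{equation}\label{eq:core}
\E f(K\cup R)\ge\alpha\OPT_k(X\cup R)\qquad\text{for each fixed }R\subseteq V.
\end{equation}
\end{definition}

\subsection{The Checkpoint Conversion}

\begin{lemma}[Checkpoint conversion, after {\cite[Theorem~3.2]{DFL25}}]\label{lem:checkpoint}
Given an $\alpha$-robust core with slack $s$, where $0\le\alpha\le1$, and an integer $C\ge1$, there is an online algorithm with recourse at most $2C+2$ and
\[
\E f(S_t)\ge\Bigl(1-\frac{k}{C(s+1)}\Bigr)\alpha\OPT_k(X_t)\qquad\text{for all }t.
\]
It runs the core at most once per arrival and makes no other queries.
\end{lemma}

\begin{proof}
\emph{The update rule.} Draw $\theta$ uniformly from $\{0,\dots,s\}$, and call the integers $\tau\equiv\theta\pmod{s+1}$ \emph{checkpoints}. At a checkpoint $\tau\ge1$, run the core on $X_\tau$ with fresh coins to get $K_\tau$. For $\tau\le0$, put $K_\tau=X_\tau=\varnothing$. At time $t$, let $\tau\le t$ be the latest checkpoint and define the target
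\[
T_t=K_\tau\cup(X_t\setminus X_\tau).
\]
Since $t-\tau\le s$, we have $|T_t|\le k$. To obtain $S_t$ from $S_{t-1}$, insert $C+1$ missing elements of $T_t$, or all of them if there are fewer. Then delete elements outside $T_t$ while the size exceeds $k$. There are at most as many deletions as insertions, so the recourse is at most $2C+2$.

\emph{Value at a fixed time.} If $\tau\le0$, then $S_t=X_t$ is optimal. Otherwise $|T_\tau\setminus S_\tau|\le(k-C)_+$. Each later arrival up to time $t$ adds one element to the target and allows $C+1$ insertions, so
\[
|T_t\setminus S_t|\le\bigl(k-C(t-\tau+1)\bigr)_+ .
\]
For fixed $t$, the number $t-\tau+1$ is uniform on $\{1,\dots,s+1\}$, so it is below $k/C$ with probability at most $k/(C(s+1))$. Condition on any other value of $\theta$. Then $T_t\subseteq S_t$, the set $R=X_t\setminus X_\tau$ is fixed, and \eqref{eq:core} gives $\E[f(S_t)\mid\theta]\ge\alpha\OPT_k(X_t)$. The lemma follows because $f\ge0$.
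\end{proof}

\section{Techniques and Ideas}\label{sec:ideas}

\noindent\textbf{Adding the greedy inequalities.}
Let $Y_j=f(G_j\cup R)$ be the value of a greedy prefix together with the unknown future $R$. Adding the usual greedy inequality over $L$ steps gives
\[
L\cdot\OPT_k(X\cup R)\le Y_0+\dots+Y_{L-1}+kY_L .
\]
So a random prefix, drawn with weights $1,\dots,1,k$, has ratio $L/(k+L)$ against every future. Its expected length is at most $k$ exactly when $\binom L2\le k^2$. This allows $L\approx\sqrt2\,k$ and gives $\sqrt2/(1+\sqrt2)=\beta$. The prefix itself may be too long, but any random set with the same inclusion probabilities is at least as good.

\smallskip
\noindent\textbf{Counting planted elements as ordinary ones.}
The function of \cite{HKMY22} rewards a planted set once a last element $r$ arrives. Before then, one planted element looks like an ordinary element. To withstand exponentially many queries, we need this for $h=\Omega(k)$ planted elements, so we count the first $h$ of them as ordinary. Submodularity survives if the next planted element is worth \emph{at most} as much as an ordinary one. Equality is not needed, and so the polynomial can be extended to large sets by taking positive parts. A set containing $r$ has nothing to hide. It receives the $h$ ordinary units for free, and all its planted elements count as planted.

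\section{The General Upper Bound}\label{sec:upper}

\begin{theorem}[An explicit robust core]\label{thm:core}
For every integer $L$ with $1\le L\le\sqrt2\,k$, there is an $\frac{L}{k+L}$-robust core with slack $s=\lfloor(\sqrt2\,k-L)/2\rfloor$. It uses $L|X|$ queries and $O(L|X|)$ arithmetic operations.
\end{theorem}

\begin{proof}
\emph{The sample.} Run greedy on $X$ for $L$ steps, and put $N=k+L$. Starting from $0$, lay out consecutive blocks of integers of lengths $N-1,N-2,\dots,N-L$. Draw a uniform residue class modulo $N$, let $I$ be the set of indices of the blocks that it meets, and return $K=\{g_j:j\in I\}$. Then $j\in I$ with probability $p_j=1-j/N$, and $|I|\le\lceil\sum_jp_j\rceil$ always. Since
\[
k-\sum_{j=1}^Lp_j=\frac{2k^2-L^2+L}{2(k+L)}\ge\frac{(\sqrt2\,k-L)(\sqrt2\,k+L)}{2(k+L)}\ge s,
\]
we have $|K|\le k-s$.

\emph{The optimum.} Fix $R$, let $Y_j=f(G_j\cup R)$, and let $O$ attain $\OPT_k(X\cup R)$. As $O\setminus R\subseteq X$, monotonicity, submodularity, and the greedy choice give
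\begin{equation}\label{eq:greedy}
f(O)\le Y_j+\sum_{e\in O\setminus R}f(e\mid G_j)\le Y_j+k\bigl(f(G_{j+1})-f(G_j)\bigr).
\end{equation}
Sum over $0\le j<L$ and use $f(G_L)\le Y_L$ to get
\begin{equation}\label{eq:sum}
L\,f(O)\le Y_0+\dots+Y_{L-1}+kY_L .
\end{equation}

\emph{The value of the sample.} Add the elements $g_j$ with $j\in I$ to $R$, in increasing order of $j$. Each is added to a subset of $G_{j-1}\cup R$, so it gains at least $Y_j-Y_{j-1}$. Hence
\[
N\,\E f(K\cup R)\ge NY_0+\sum_{j=1}^L(N-j)(Y_j-Y_{j-1})=Y_0+\dots+Y_{L-1}+kY_L .
\]
By \eqref{eq:sum}, $\E f(K\cup R)\ge(L/N)f(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $C=\lceil8/\eps^2\rceil$. If $k\le C$, output the greedy set $G_k$ of $X_t$ at each time. The ratio is at least $1-1/e>\beta$, and the recourse is at most $2C$.

If $k>C$, use Theorem~\ref{thm:core} with $L=\lfloor(\sqrt2-\eps)k\rfloor\ge1$. Then $s+1>\eps k/2$ and $1/k<\eps/2$, so
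\[
\frac{k}{C(s+1)}\le\frac\eps4,\qquad
\frac{L}{k+L}\ge\frac{\sqrt2-\eps-1/k}{1+\sqrt2}\ge\beta-\frac{3\eps}4 .
\]
Lemma~\ref{lem:checkpoint} gives ratio at least $\beta-\eps$ with recourse at most $2C+2$. In both cases an arrival costs at most $\sqrt2\,k|X_t|$ queries and polynomially many other operations.
\end{proof}

\section{A Matching Query--Recourse Lower Bound}\label{sec:lower}

Part (ii) follows from a bound with explicit parameters.

\begin{theorem}[Finite query--recourse lower bound]\label{thm:finite}
Let $h,k,n$ be integers with $1\le h\le k/2$ and $n\ge k$. Suppose that a randomized algorithm, on all instances with $n+1$ elements and on all outcomes, makes at most $Q$ queries before the last arrival and has $|S_{n+1}\setminus S_n|\le h$. Then some fixed instance with $n+1$ elements has $\OPT_k(V)>0$ and
\begin{equation}\label{eq:finite}
\frac{\E f(S_{n+1})}{\OPT_k(V)}\le\beta+\frac{2h}k+(Q+1)\Bigl(\frac{11k^2}{hn}\Bigr)^{h}.
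\end{equation}
\end{theorem}

\subsection{The Hard Function}

Let $X=\{1,\dots,n\}$ and $V=X\cup\{r\}$, with arrival order $1,\dots,n,r$. Put
\[
L=\lceil\sqrt2\,k\rceil,\qquad W(y)=\sum_{j\ge y}(L-j)_+,\qquad M=k(k+L)+W(0),
\]
so that $k\le L\le2k$ and $W(0)=L(L+1)/2$. Fix a planted set $A\subseteq V$ with $|A|\le k$. For $S\subseteq V$, write $a=|S\cap A|$ and $b=|S\setminus A|$, and define the counts
\begin{equation}\label{eq:counts}
(x,y,z)=
\begin{cases}
\bigl((a-h)_+,\ b+\min\{a,h\},\ 0\bigr)&\text{if }r\notin S,\\
\bigl(a,\ b+h,\ 1\bigr)&\text{if }r\in S.
\end{cases}
\end{equation}
The objective is
\begin{equation}\label{eq:hard}
f_A(S)=M-(k-x)(k+L-y)_+-(1-z)W(y).
\end{equation}

\begin{lemma}[Properties of the hard function]\label{lem:hard}
Let $A\subseteq V$ and $|A|\le k$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \emph{Validity.} The function $f_A$ is normalized, monotone, and submodular on $2^V$.
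\item \emph{Exact hiding.} If $S\subseteq X$ has $|S\cap A|\le h$ or $|S|\ge4k$, then $f_A(S)=f_\varnothing(S)$.
\item \emph{Value gap.} If $|A|=k$ and $r\in A$, then $\OPT_k(V)=M$, while every $S\subseteq V$ with $|S|\le k$ and $|S\cap A|\le2h$ has $f_A(S)\le(\beta+2h/k)M$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Validity.} The choice of $M$ gives $f_A(\varnothing)=0$. Adding any element to $S$, including $r$, decreases none of $x,y,z$. Since $x\le k$ and $z\le1$, formula \eqref{eq:hard} is nondecreasing in each count. So $f_A$ is monotone.

Call $S$ \emph{masked} if $r\notin S$ and $a<h$. Subsets of masked sets are masked. Adding an element $e\in X\setminus S$ raises exactly one count by one. If $e\notin A$ or $S$ is masked, that count is $y$, and the gain is
\[
D(S)=(k-x)\one\{y<k+L\}+(1-z)(L-y)_+ .
\]
Otherwise it is $x$, and the gain is
\[
H(S)=(k+L-y)_+ .
\]
Both expressions are nonincreasing in the counts, and hence in $S$. Now let $S\subseteq T$ and $e\in X\setminus T$. If the same expression applies at $S$ and at $T$, then $f_A(e\mid S)\ge f_A(e\mid T)$. The only other case is that $e\in A$, $S$ is masked, and $T$ is not. Then $x=z=0$ at $S$, so
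\[
f_A(e\mid S)=k\one\{y<k+L\}+(L-y)_+\ge(k+L-y)_+=H(S)\ge H(T)=f_A(e\mid T).
\]
The marginal of $r$ is then nonincreasing too, because for $S\subseteq X$ and $e\in X\setminus S$,
\[
f_A(r\mid S)-f_A(r\mid S\cup\{e\})=f_A(e\mid S)-f_A(e\mid S\cup\{r\})\ge0 .
\]

\emph{Exact hiding.} If $|S\cap A|\le h$, the counts are $(0,|S|,0)$ for both functions. If $|S|\ge4k$, then $y\ge b\ge3k\ge k+L$ for both, and both values are $M$.

\emph{Value gap.} We have $f_A\le M$ everywhere, with equality at $A$, where $x=k$ and $z=1$. If $|S|\le k$ and $a\le2h$, then $x\le2h$ and $y\le k+h$, so $M-f_A(S)\ge(k-2h)(L-h)$. Also
\[
\frac M{kL}=1+\frac kL+\frac{L+1}{2k}\le1+\sqrt2+\frac1k\le\frac{1+\sqrt2}{1-1/k}.
\]
Using $h\ge1$ and $L\ge k$, we conclude that
\[
1-\frac{f_A(S)}M\ge(\sqrt2-1)\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac{2h}k\Bigr)\Bigl(1-\frac hL\Bigr)
\ge(\sqrt2-1)\Bigl(1-\frac{4h}k\Bigr)\ge1-\beta-\frac{2h}k.\qedhere
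\]
\end{proof}

\subsection{Proof of the Finite Query--Recourse Bound}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $A$ consist of $r$ and a uniformly random $(k-1)$-subset of $X$. A fixed $h$-subset of $X$ lies in $A$ with probability at most $(k/n)^h$. So every fixed $S\subseteq X$ with $|S|<4k$ satisfies
\begin{equation}\label{eq:tail}
\Prob\{|S\cap A|>h\}\le\binom{4k}h\Bigl(\frac kn\Bigr)^h\le\Bigl(\frac{4ek^2}{hn}\Bigr)^h\le p,
\qquad\text{where }p=\Bigl(\frac{11k^2}{hn}\Bigr)^h.
\end{equation}

\emph{Before the arrival.} By Lemma~\ref{lem:hard}(i), $f_\varnothing$ is a valid instance. Fix the algorithm's coins, outside the null set where it fails to terminate on $f_\varnothing$, and run it on $f_\varnothing$ until just before $r$ arrives. Its queries and its output $S_n$ are at most $Q+1$ subsets of $X$ that do not depend on $A$. By \eqref{eq:tail}, with probability at least $1-(Q+1)p$, each of them that has fewer than $4k$ elements meets $A$ in at most $h$ elements. On this event, Lemma~\ref{lem:hard}(ii) shows that $f_A$ and $f_\varnothing$ agree on all the queries. By induction on the queries, the run on $f_A$ is then the same up to this point. It has the same output $S_n$, and $|S_n\cap A|\le h$.

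\emph{After the arrival.} Whatever the algorithm now learns, it inserts at most $h$ elements. So $|S_{n+1}\cap A|\le2h$ on the same event, and Lemma~\ref{lem:hard}(iii) gives $f_A(S_{n+1})\le(\beta+2h/k)M$. Outside the event, the value is at most $M=\OPT_k(V)$. Thus \eqref{eq:finite} holds on average over $A$, and therefore for some fixed $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $\zeta\le1$. Put $c=c_\zeta=\zeta/4$ and $d_\zeta=90/c$, and take
\[
h=\lceil ck\rceil,\qquad n=\lceil88k/c\rceil,\qquad Q=\lfloor e^{ck}\rfloor .
\]
For $k\ge4$ we have $h\le k/2$, $n+1\le d_\zeta k$, and $11k^2/(hn)\le1/8<e^{-2}$. The right side of \eqref{eq:finite} is therefore at most $\beta+\zeta/2+2/k+2e^{-ck}$, which is below $\beta+\zeta$ for large $k$.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:conclusion}

The same balance $L^2/2\approx k^2$ fixes the constant in both proofs. In the algorithm, it gives the longest greedy chain whose sample fits the capacity. In the hard instance, it maximizes the relative loss $kL/M$.

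Fu, Zhang, and Tao ask how the best ratio depends on an exponential query budget \cite[Section~9]{FZT26}. Theorem~\ref{thm:finite} shows that a budget of $e^{\gamma k}$ does not help for any constant $\gamma>0$. Indeed, with $n=\lceil11ke^{(\gamma+1)/c}/c\rceil$ in the last proof, the last term of \eqref{eq:finite} is at most $2e^{-k}$, and the stream still has $O_{\gamma,\zeta}(k)$ elements. This does not determine the best ratio for budgets $e^{\gamma n}$. Their question about the least recourse needed for ratio $\beta-\eps$ is also left open here.

\end{document}
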